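\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Ms}{M_{\mathrm{space}}}
\newcommand{\Mt}{M_{\mathrm{time}}}

\begin{document}

\begin{center}
{\Large \bf A short proof of global existence for stochastic reaction-diffusion systems with a triangular control of mass}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Milesis and Salins showed that reaction-diffusion systems with multiplicative noise have global solutions when the reactions are quasipositive, grow polynomially, and obey a triangular control of mass. We give a simpler proof of their theorem, with the same assumptions and the same uniform moment bounds. The triangular structure expresses each reaction as a difference of two nonnegative sources, and the heat potentials of a nonnegative source have comparable $L^p$ norms for any two diffusion coefficients. This comparison follows in a few lines from the semigroup law and the Hardy--Littlewood maximal inequality. The proof works directly on the mild equation and uses neither parabolic maximal regularity nor the Markov property.
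\end{abstract}

\section{Introduction}
Let $D\subset\R^d$ be a bounded domain with smooth boundary and let $d_1,\dots,d_m>0$. We consider the system
\begin{equation}\label{eq:system}
\begin{cases}
\partial_tu_i-d_i\Delta u_i=f_i(u)+\sum\limits_{k=1}^r\sigma_{ik}(u)\dot W_k &\text{in }(0,\infty)\times D,\\
u_i=0\ \text{ or }\ \partial u_i/\partial\nu=0 &\text{on }(0,\infty)\times\partial D,\\
u_i(0,\cdot)=u_{i0}\ge0, & i=1,\dots,m,
\end{cases}
\end{equation}
driven by Gaussian noises that are white in time. All components carry the same boundary condition; Remark \ref{rem:mixed} removes this restriction. The reactions may be superlinear, but they satisfy the \textit{triangular mass control}
\begin{equation}\label{eq:TMC}
f_1(a)+\dots+f_i(a)\le K(1+a_1+\dots+a_m),\qquad a\in\R^m_+,\quad i=1,\dots,m.\tag{TMC}
\end{equation}
The pair $f_1=-u_1u_2^2$, $f_2=u_1u_2^2$ is a typical example.

Without noise, the last of these $m$ inequalities does not by itself prevent blow-up \cite{PS}. The full set does, for quasipositive reactions of polynomial growth. This goes back to Hollis, Martin and Pierre \cite{HMP} and to Morgan \cite{Morgan}, and is Theorem 3.5 of Pierre's survey \cite{Pierre}. Their proofs rest on a duality lemma derived from maximal $L^p$ regularity for the heat equation. Another deterministic approach uses polynomial energy functionals \cite{FMTY}. With noise, Cerrai \cite{Cerrai} treated reactions whose superlinear part is dissipative, and the effect of transport noise on mass-controlled systems is studied in \cite{Agresti,AKT}. Global existence for \eqref{eq:system} under \eqref{eq:TMC} is due to Milesis and Salins \cite[Theorems 5.1 and 5.2]{MS}. Theirs is the only earlier proof that we know of.

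To state their result, let $S(t)$ be the semigroup generated by $\Delta$ with the chosen boundary condition, let $G$ be its kernel, and put $G_i(t,x,y)=G(d_it,x,y)$. Define the \textit{heat potential} and the \textit{stochastic convolution} of $h$ by
\begin{align*}
V_ih(t,x)&=\int_0^t\int_DG_i(t-s,x,y)h(s,y)\,dyds,\\
Z_{ik}h(t,x)&=\int_0^t\int_DG_i(t-s,x,y)h(s,y)\,W_k(dyds).
\end{align*}
Following \cite{Cerrai,MS}, we truncate the coefficients. For $a\in\R^m$ with componentwise positive part $a^+$, set
\[
\pi_n(a)=\frac{n\,a^+}{\max\{n,a_1,\dots,a_m\}},\qquad f_{i,n}=f_i\circ\pi_n,\qquad \sigma_{ik,n}=\sigma_{ik}\circ\pi_n .
\]
The truncated coefficients are bounded and globally Lipschitz. Picard iteration \cite{DPZ,DSS} therefore gives a unique solution $u_n=(u_{1,n},\dots,u_{m,n})$, continuous on $(0,\infty)\times D$, of the mild equation
\begin{equation}\label{eq:mild}
u_{i,n}=S(d_it)u_{i0}+V_i[f_{i,n}(u_n)]+\sum_{k=1}^rZ_{ik}[\sigma_{ik,n}(u_n)].
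\end{equation}
Let $\tau_n$ be the first time that $\max_i\|u_{i,n}(t)\|_{L^\infty(D)}$ reaches $n$. By the usual localization, the $\tau_n$ are nondecreasing, and setting $u=u_n$ on $[0,\tau_n]$ defines the unique local mild solution of \eqref{eq:system}. It is \textit{global} if $\tau_n\to\infty$ almost surely. The theorem of \cite{MS} asserts that this is the case, and that for every $T>0$
\begin{equation}\label{eq:goal}
\sup_{n\in\mathbb N}\E\sup_{t\in[0,T]}\sup_{x\in D}\max_{i}|u_{i,n}(t,x)|^p<\infty.
\end{equation}

The proof in \cite{MS} subtracts the stochastic convolution from $u_{i,n}$ and applies Pierre's duality lemma to the remainder. For this the remainder must be a strong solution, which is shown by fractional Sobolev, H\"older and $W^{2,p}$ estimates. Its positive and negative parts are then bounded separately. The resulting estimate is closed on a short time interval and extended by the Markov property.

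None of these steps is needed here. Let $g_0$ be the right-hand side of \eqref{eq:TMC}, and let $g_i\ge0$ be the slack in the $i$th inequality. Then $f_i=g_{i-1}-g_i$, and the mild equation becomes
\[
u_i+V_ig_i=V_ig_{i-1}+(\text{initial data and noise}).
\]
Both terms on the left are nonnegative, so the right-hand side bounds each of them. To pass from equation $i-1$ to equation $i$, it remains to bound $V_ig_{i-1}$ by $V_{i-1}g_{i-1}$. Lemma \ref{lem:compare} does this in $L^p$. Because the source is nonnegative, no cancellation is involved, and a maximal function can take the place of maximal regularity. Gronwall's lemma then gives the $L^p$ bound on all of $[0,T]$.

The inequality of Lemma \ref{lem:compare} is itself a special case of Pierre's lemma. Our contribution is its direct proof, together with the observation that this case suffices for the whole stochastic system. Comparing potentials of a nonnegative source is an old idea for two-component systems. When the diffusion coefficients are favorably ordered, the heat kernels on $\R^d$ can be compared pointwise; see Martin and Pierre \cite{MP}. For the opposite order, Douaifia and Abdelmalek \cite{DA} obtain a sup-norm comparison with a logarithmic loss, using two-sided bounds on the Neumann kernel of a convex domain. The use of maximal functions to estimate positive potentials is classical; see, for instance, \cite{MW}. From \cite{Pierre,MS} we keep the plan of treating the components in order and then passing from $L^p$ to $L^\infty$.

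Sections \ref{sec:notation} and \ref{sec:assumptions} fix the notation and the assumptions. Section \ref{sec:aux} contains three lemmas. The first two are known facts that \cite{MS} derives from \cite{SZ} and \cite{Kotelenez}; we prove them to keep the paper self-contained. The third is the comparison of potentials. The theorem is proved in Section \ref{sec:main}, for all $m$ at once.

\section{Notational remarks}\label{sec:notation}
We fix $T>0$ and write $Q_t=(0,t]\times D$. The letter $C$ denotes a constant that may depend on $T$, on the exponent $p$, and on the domain, coefficients and noise in \eqref{eq:system}. It never depends on $n$, on $t\le T$, or on the initial data. We write $C_n$ when dependence on $n$ is allowed.

Besides standard stochastic calculus, we use two classical facts. First, the kernel $G$ is symmetric, satisfies $\int_DG(t,x,y)\,dy\le1$, and on bounded time intervals obeys the Gaussian upper bound
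\begin{equation}\label{eq:gauss}
0\le G(t,x,y)\le Ct^{-d/2}e^{-|x-y|^2/(Ct)}
\end{equation}
for either boundary condition \cite[Section 3.2]{Davies}. Second, the Hardy--Littlewood maximal operator
\[
Mh(z)=\sup_{R>0}\frac1{|B(z,R)|}\int_{B(z,R)}|h|
\]
is bounded on $L^q(\R^N)$ for $q>1$ \cite[Chapter I, Theorem 1]{Stein}. We write $\Ms$ and $\Mt$ for this operator acting in the space variable and in the time variable, with functions extended by zero. Summing \eqref{eq:gauss} over dyadic annuli gives, on bounded time intervals,
\begin{equation}\label{eq:max}
|S(t)h|\le C\Ms h .
\end{equation}

\section{Assumptions}\label{sec:assumptions}
The following are Assumptions 1--12 of \cite{MS}, regrouped. We omit the bound $G_i\le Ct^{-d/2}$ assumed there, since it is contained in \eqref{eq:gauss}.

\begin{assumption}[Initial data]\label{a:data}
Each $u_{i0}$ is nonnegative and belongs to $L^\infty(D)$. We set $A=1+\max_i\|u_{i0}\|_{L^\infty(D)}$.
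\end{assumption}

\subsection{Assumptions on $f$ and $\sigma$}
\begin{assumption}[Reactions]\label{a:f}
The functions $f_i:\R_+^m\to\R$ are locally Lipschitz, satisfy \eqref{eq:TMC} for some $K\ge0$, and satisfy $f_i(a)\ge0$ whenever $a_i=0$. For some $\mu\ge1$,
\[
|f_i(a)|\le C(1+a_1+\dots+a_m)^\mu .
\]
\end{assumption}

\begin{assumption}[Noise coefficients]\label{a:sigma}
The functions $\sigma_{ik}:\R_+^m\to\R$ are locally Lipschitz, $\sigma_{ik}(a)=0$ whenever $a_i=0$, and
\[
|\sigma_{ik}(a)|\le C(1+a_1+\dots+a_m).
\]
\end{assumption}

For $a\in\R_+^m$ we have $0\le\pi_n(a)\le a$ componentwise. Hence $f_{i,n}$ and $\sigma_{ik,n}$ satisfy \eqref{eq:TMC} and these growth bounds on $\R^m_+$ with the same constants.

\subsection{Assumptions on the noise $\dot W$}
Each $W_k$ is white in time, relative to a common filtration, and has a symmetric positive definite spatial covariance $L_k$. Thus for predictable $h$, the martingale $\int_0^t\int_Dh\,W_k(dyds)$ has quadratic variation $\int_0^t\|h(s)\|_{L_k}^2ds$, where
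\[
\|h\|_{L_k}^2=\int_D\int_Dh(y)h(z)L_k(y,z)\,dydz .
\]
The expression $L_k(y,z)\,dydz$ may denote a measure, as it does for space-time white noise in dimension one.

\begin{assumption}[Covariance]\label{a:noise}
Each $L_k$ is nonnegative and $\sup_y\int_DL_k(y,z)\,dz<\infty$. There is $\eta\in(0,1)$ such that, on bounded time intervals,
\begin{equation}\label{eq:eta}
\sup_{x\in D}\|G_i(t,x,\cdot)\|_{L_k}^2\le Ct^{-\eta}.
\end{equation}
\end{assumption}

Since $2|h(y)h(z)|\le h(y)^2+h(z)^2$, the first part of this assumption gives
\begin{equation}\label{eq:schur}
\|h\|_{L_k}\le C\|h\|_{L^2(D)} .
\end{equation}

\section{Auxiliary results}\label{sec:aux}
\subsection{Estimates on the convolutions}
The stochastic part of the first lemma is a form of Theorem 1 of Salins and Zhang \cite{SZ}. As they do, we combine factorization with H\"older's inequality. The argument is brief because we do not track the dependence on $T$. Set $p_0=(3d+2)/(1-\eta)$.

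\begin{lemma}\label{lem:conv}
Let $p>p_0$ and $t\le T$. For $h\in L^p(Q_t)$ and for bounded predictable $\varphi$,
\[
\sup_{Q_t}|V_ih|\le C\|h\|_{L^p(Q_t)},\qquad
\E\sup_{Q_t}|Z_{ik}\varphi|^p\le C\,\E\|\varphi\|_{L^p(Q_t)}^p .
\]
\end{lemma}

\begin{proof}
Let $J_\alpha h(s)=\int_0^s\theta^{\alpha-1}S(d_i\theta)h(s-\theta)\,d\theta$. By \eqref{eq:gauss}, $S(d_i\theta)$ maps $L^p(D)$ to $L^\infty(D)$ with norm at most $C\theta^{-d/(2p)}$. H\"older's inequality in time gives
\begin{equation}\label{eq:J}
\sup_{Q_t}|J_\alpha h|\le C\|h\|_{L^p(Q_t)}\qquad\text{if }2\alpha>(d+2)/p,
\end{equation}
and $J_\alpha h$ is continuous by density. The case $\alpha=1$ is the first claim.

Since $p>p_0$, we can choose $\alpha$ as in \eqref{eq:J} with $\gamma:=2\alpha+\eta+2d/p<1$. The stochastic Fubini theorem gives the factorization formula \cite[Theorem 5.10]{DPZ}
\[
Z_{ik}\varphi=\frac{\sin\pi\alpha}{\pi}J_\alpha Y,\qquad
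Y(s,x)=\int_0^s\int_D(s-\rho)^{-\alpha}G_i(s-\rho,x,y)\varphi(\rho,y)\,W_k(dyd\rho).
\]
Apply H\"older's inequality for the measure $G_i(\theta,x,y)G_i(\theta,x,z)L_k(y,z)\,dydz$, followed by \eqref{eq:eta}, \eqref{eq:gauss} and \eqref{eq:schur}. For $h\in L^p(D)$ and $\theta\le T$ this yields
\[
\|G_i(\theta,x,\cdot)h\|_{L_k}^2
\le(C\theta^{-\eta})^{1-2/p}\Big(C\theta^{-d}\big\||h|^{p/2}\big\|_{L_k}^2\Big)^{2/p}
\le C\theta^{-\eta-2d/p}\|h\|_{L^p(D)}^2 .
\]
By the Burkholder--Davis--Gundy (BDG) inequality and Young's convolution inequality,
\[
\E\|Y\|_{L^p(Q_t)}^p\le C\,\E\int_0^t\Big(\int_0^s(s-\rho)^{-\gamma}\|\varphi(\rho)\|_{L^p(D)}^2\,d\rho\Big)^{p/2}ds
\le C\,\E\|\varphi\|_{L^p(Q_t)}^p .
\]
The second claim now follows from \eqref{eq:J}.
\end{proof}

\subsection{Nonnegativity of solutions}
We use the standard method of smoothing the noise and applying It\^o's formula to the negative part; compare \cite{Kotelenez,DMP}.

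\begin{lemma}\label{lem:pos}
Almost surely, $u_{i,n}\ge0$ on $Q_T$ for all $i$ and $n$.
\end{lemma}

\begin{proof}
Write $w=u_{i,n}$, $b=f_{i,n}(u_n)$ and $\varphi_k=\sigma_{ik,n}(u_n)$. The fields $b$ and $\varphi_k$ are bounded, so $\sup_{Q_T}|w|$ has all moments by Lemma \ref{lem:conv}. On the set $\{w\le0\}$ we have $b\ge0$ and $\varphi_k=0$.

Suppose first that the $L_k$ are bounded functions. For $\delta>0$ and each $x$, the process $w_\delta(t,x)=S(\delta)w(t)(x)$ is a semimartingale with drift $d_i\Delta w_\delta+S(\delta)b$. Its quadratic variation has density at most $C\sum_k(S(\delta)|\varphi_k|)^2$, with $C$ independent of $\delta$. Apply It\^o's formula with the convex $C^2$ function $\Phi(z)=\max\{-z,0\}^3$ and integrate over $D$. We have $\Phi(w_\delta(0))=0$, and under either boundary condition
\[
\int_D\Phi'(w_\delta)\Delta w_\delta=-\int_D\Phi''(w_\delta)|\nabla w_\delta|^2\le0 .
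\]
Since $S(\delta)\to I$ strongly on $L^3(D)$ as $\delta\to0$, we obtain
\[
\E\int_D\Phi(w(t))\le\E\int_{Q_t}\Big(\Phi'(w)b+C\Phi''(w)\sum_k\varphi_k^2\Big)\le0 .
\]
Thus $w\ge0$.

In general, for $0<\varepsilon\le1$ define $W_k^\varepsilon$ by $\iint h\,dW_k^\varepsilon=\iint S(\varepsilon)h\,dW_k$. Its covariance is $L_k$ with $S(\varepsilon)$ applied in each variable, which is a bounded function. It satisfies Assumption \ref{a:noise} uniformly in $\varepsilon$, because $S(\varepsilon)1\le1$ and $S(\varepsilon)G_i(t,x,\cdot)=G_i(t+\varepsilon/d_i,x,\cdot)$. By the first case, the solution $u_n^\varepsilon$ of \eqref{eq:mild} driven by these noises is nonnegative. Subtracting the two equations and applying Lemma \ref{lem:conv} gives, for $p>p_0$,
\[
\E\|u_n^\varepsilon-u_n\|_{L^p(Q_t)}^p\le C_n\int_0^t\E\|u_n^\varepsilon-u_n\|_{L^p(Q_s)}^p\,ds+C\sum_{i,k}\E\|R_{ik}^\varepsilon\|_{L^p(Q_T)}^p,
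\]
where
\[
R_{ik}^\varepsilon(t,x)=\int_0^t\int_D(S(\varepsilon)-I)\big[G_i(t-s,x,\cdot)\,\sigma_{ik,n}(u_n(s))\big](y)\,W_k(dyds).
\]
The squared $L_k$-seminorm of this integrand is at most $C_n(t-s)^{-\eta}$ by \eqref{eq:eta}, and it tends to $0$ with $\varepsilon$ by \eqref{eq:schur}. The BDG inequality and dominated convergence give $\E\|R_{ik}^\varepsilon\|^p_{L^p(Q_T)}\to0$. By Gronwall's lemma, $\E\|u_n^\varepsilon-u_n\|^p_{L^p(Q_T)}\to0$. Hence the continuous field $u_n$ is nonnegative.
\end{proof}

\subsection{A comparison of heat potentials}
The next lemma is the only place where the diffusion coefficients are compared with one another.

\begin{lemma}\label{lem:compare}
Let $1<p<\infty$. For all $i,j$, all $t\le T$ and all measurable $g\ge0$,
\[
\|V_ig\|_{L^p(Q_t)}\le C\|V_jg\|_{L^p(Q_t)} .
\]
\end{lemma}

\begin{proof}
Let $q=p/(p-1)$ and let $0\le\psi\in L^q(Q_t)$, extended by zero. Put $\Psi=\mathbf 1_{Q_t}\Mt\Ms\psi$. The maximal inequality, applied in each variable, gives $\|\Psi\|_{L^q}\le C\|\psi\|_{L^q}$. The adjoint of $V_i$ is
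\[
V_i^*\psi(s)=\int_0^\infty S(d_i\theta)\psi(s+\theta)\,d\theta ,\qquad s>0,
\]
where only $\theta\le T$ contributes. We claim that $V_i^*\psi\le CV_j^*\Psi$ pointwise.

Let $\lambda=1+d_j/d_i$. If $0<\rho\le\theta/\lambda$, then $d_j\rho<d_i\theta$, so the semigroup law and \eqref{eq:max} give
\[
S(d_i\theta)\psi(s+\theta)=S(d_j\rho)\,S(d_i\theta-d_j\rho)\psi(s+\theta)\le C\,S(d_j\rho)\,\Ms\psi(s+\theta).
\]
Integrate this over $\rho\in[\theta/(2\lambda),\theta/\lambda]$ against $d\rho/\rho$, which has total mass $\log2$, and then over $\theta$. By Tonelli's theorem,
\[
V_i^*\psi(s)\le C\int_0^\infty S(d_j\rho)\bigg[\frac1\rho\int_{\lambda\rho}^{2\lambda\rho}\Ms\psi(s+\theta)\,d\theta\bigg]d\rho .
\]
The times $s+\theta$ in the bracket lie to the right of $s+\rho$ and within distance $2\lambda\rho$ of it. The bracket therefore vanishes if $s+\rho>t$, and is always at most $4\lambda\,\Mt\Ms\psi(s+\rho)$. So it is at most $4\lambda\Psi(s+\rho)$ on $D$, which proves the claim.

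Since $g\ge0$, the claim gives
\[
\int_{Q_t}\psi\,V_ig=\int_{Q_t}g\,V_i^*\psi\le C\int_{Q_t}g\,V_j^*\Psi=C\int_{Q_t}\Psi\,V_jg\le C\|\psi\|_{L^q(Q_t)}\|V_jg\|_{L^p(Q_t)} .
\]
Taking the supremum over $\psi$ of norm one completes the proof.
\end{proof}

\section{Main result}\label{sec:main}
\begin{theorem}[Milesis and Salins \cite{MS}]\label{thm:main}
Suppose that Assumptions \ref{a:data}--\ref{a:noise} hold. Then for every $T>0$ and every $p\ge1$,
\[
\sup_{n\in\mathbb N}\E\sup_{t\in[0,T]}\sup_{x\in D}\max_{i=1,\dots,m}|u_{i,n}(t,x)|^p\le CA^{\mu p}<\infty ,
\]
and \eqref{eq:system} has a unique global mild solution.
\end{theorem}

\begin{proof}
By Jensen's inequality we may assume $p>p_0$. Fix $n$, recall that $u_{i,n}\ge0$, and set
\[
U=1+\sum_{i=1}^mu_{i,n},\qquad Z_i=\sum_{k=1}^rZ_{ik}[\sigma_{ik,n}(u_n)],\qquad y(t)=\E\|U\|_{L^p(Q_t)}^p .
\]
The truncated coefficients are bounded, so $y(T)<\infty$ by Lemma \ref{lem:conv}. Since $|\sigma_{ik,n}(u_n)|\le CU$, the same lemma gives
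\begin{equation}\label{eq:forcing}
\E\sup_{Q_t}|V_1U|^p+\sum_{i=1}^m\E\sup_{Q_t}|Z_i|^p\le Cy(t),\qquad t\le T.
\end{equation}

\medskip\noindent\textit{Step 1: the $L^p$ bound.} Define
\[
g_0=KU,\qquad g_i=KU-f_{1,n}(u_n)-\dots-f_{i,n}(u_n).
\]
These functions are nonnegative by \eqref{eq:TMC}, and $f_{i,n}(u_n)=g_{i-1}-g_i$. Hence \eqref{eq:mild} gives
\begin{equation}\label{eq:chain}
u_{i,n}+V_ig_i\le A+|Z_i|+V_ig_{i-1}.
\end{equation}
Let $N_i$ be the $L^p(Q_t)$ norm of the left-hand side. Both of its terms are nonnegative, so $N_i$ bounds the norm of each. For $i\ge2$, Lemma \ref{lem:compare} applied pathwise gives
\[
\|V_ig_{i-1}\|_{L^p(Q_t)}\le C\|V_{i-1}g_{i-1}\|_{L^p(Q_t)}\le CN_{i-1}.
\]
With $N_0=\|V_1U\|_{L^p(Q_t)}$, we thus have $N_i\le C(A+\|Z_i\|_{L^p(Q_t)}+N_{i-1})$ for $i=1,\dots,m$. Iterating and summing,
\[
\|U\|_{L^p(Q_t)}\le C\Big(A+\|V_1U\|_{L^p(Q_t)}+\sum_{i=1}^m\|Z_i\|_{L^p(Q_t)}\Big).
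\]
Take $p$th moments, and use \eqref{eq:forcing} together with $\|h\|^p_{L^p(Q_t)}\le|D|\int_0^t\sup_{Q_s}|h|^p\,ds$. This yields
\[
y(t)\le CA^p+C\int_0^ty(s)\,ds,\qquad t\le T.
\]
By Gronwall's lemma,
\begin{equation}\label{eq:Lp}
\E\|U\|_{L^p(Q_T)}^p\le CA^p\qquad\text{for every }p>p_0 .
\end{equation}

\medskip\noindent\textit{Step 2: the supremum bound.} Apply Lemma \ref{lem:conv} to \eqref{eq:mild}, using $|f_{i,n}(u_n)|+|\sigma_{ik,n}(u_n)|\le CU^\mu$. Then apply \eqref{eq:Lp} with exponent $\mu p$:
\[
\E\sup_{Q_T}\max_i|u_{i,n}|^p\le CA^p+C\,\E\|U\|_{L^{\mu p}(Q_T)}^{\mu p}\le CA^{\mu p}.
\]
The constant does not depend on $n$, so this proves the moment bound, and in particular \eqref{eq:goal}. By Markov's inequality, $\mathbb P(\tau_n<T)\le CA^{\mu p}n^{-p}\to0$. Since $T$ is arbitrary and the $\tau_n$ are nondecreasing, $\tau_n\to\infty$ almost surely. The unique local mild solution is therefore global.
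\end{proof}

\begin{remark}[Weighted triangular control]
As noted in \cite{MS}, one may replace \eqref{eq:TMC} by $(Pf(a))_i\le K(1+a_1+\dots+a_m)$, where $P$ is invertible and lower triangular with nonnegative entries. In that case take $g_i=KU-\sum_jP_{ij}f_{j,n}(u_n)\ge0$. Then $f_{i,n}(u_n)+g_i/P_{ii}$ is a fixed linear combination of $g_0,\dots,g_{i-1}$, so \eqref{eq:chain} becomes
\[
u_{i,n}+P_{ii}^{-1}V_ig_i\le A+|Z_i|+C\sum_{j=0}^{i-1}V_ig_j .
\]
Lemma \ref{lem:compare} applies to each term of the sum, and the rest of the proof is unchanged.
\end{remark}

\begin{remark}[Different boundary conditions]\label{rem:mixed}
The duality lemma used in \cite{MS} requires a common boundary condition, but Theorem \ref{thm:main} also holds when some components are Dirichlet and the others Neumann. Let $S$ and $G_i$ refer to the Neumann problem, and let $S^0\le S$ be the Dirichlet semigroup. At least one component is Neumann, so \eqref{eq:eta} holds for all the $G_i$ by a change of time scale. Lemmas \ref{lem:conv} and \ref{lem:pos} hold as before, provided we smooth the noise with $S$ and each component with its own semigroup.

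For a Dirichlet component, split $[0,t]$ into equal steps and let $\bar s$ be the right endpoint of the step containing $s$. Write the mild equation on each step, and bound the term $S^0u_{i,n}$ coming from its left endpoint by $Su_{i,n}$, using $u_{i,n}\ge0$. Iterating bounds $u_{i,n}(t,x)$ by the right-hand side of \eqref{eq:mild}, with $G_i(t-s,x,\cdot)$ replaced by the kernel of $S(d_i(t-\bar s))S^0(d_i(\bar s-s))$. This kernel lies between $0$ and $G_i(t-s,x,\cdot)$, and converges to the latter in $L^2(D)$ as the step size tends to zero. By \eqref{eq:eta}, \eqref{eq:schur} and dominated convergence, every component satisfies the Neumann equation \eqref{eq:mild} with ``$\le$'' in place of ``$=$''. The estimates in the proof of Theorem \ref{thm:main} need only this inequality and $u_{i,n}\ge0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Agresti} A. Agresti, Delayed blow-up and enhanced diffusion by transport noise for systems of reaction-diffusion equations, \textit{Stoch. Partial Differ. Equ. Anal. Comput.} 12 (2024), 1907--1981.

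\bibitem{AKT} A. Agresti, M. Kniely and B. Q. Tang, Global classical solutions by transport noise for reaction-diffusion systems with entropy dissipation, arXiv:2608.13332 (2026).

\bibitem{Cerrai} S. Cerrai, Stochastic reaction-diffusion systems with multiplicative noise and non-Lipschitz reaction term, \textit{Probab. Theory Related Fields} 125 (2003), 271--304.

\bibitem{DPZ} G. Da Prato and J. Zabczyk, \textit{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{DSS} R. C. Dalang and M. Sanz-Sol\'e, \textit{Stochastic Partial Differential Equations, Space-Time White Noise and Random Fields}, Springer, 2026.

\bibitem{Davies} E. B. Davies, \textit{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

\bibitem{DMP} C. Donati-Martin and E. Pardoux, White noise driven SPDEs with reflection, \textit{Probab. Theory Related Fields} 95 (1993), 1--24.

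\bibitem{DA} R. Douaifia and S. Abdelmalek, Global existence and uniform bounds for reaction-diffusion systems with super-exponential nonlinearities on bounded domains, arXiv:2612.17022 (2026).

\bibitem{FMTY} W. E. Fitzgibbon, J. Morgan, B. Q. Tang and H.-M. Yin, Reaction-diffusion-advection systems with discontinuous diffusion and mass control, arXiv:2103.16863 (2021).

\bibitem{HMP} S. L. Hollis, R. H. Martin and M. Pierre, Global existence and boundedness in reaction-diffusion systems, \textit{SIAM J. Math. Anal.} 18 (1987), 744--761.

\bibitem{Kotelenez} P. Kotelenez, Comparison methods for a class of function valued stochastic partial differential equations, \textit{Probab. Theory Related Fields} 93 (1992), 1--19.

\bibitem{MP} R. H. Martin and M. Pierre, Nonlinear reaction-diffusion systems, in \textit{Nonlinear Equations in the Applied Sciences}, Math. Sci. Engrg. 185, Academic Press, 1992, 363--398.

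\bibitem{MS} D. Milesis and M. Salins, Global in time solutions to stochastic reaction-diffusion systems with superlinear reactions satisfying a triangular control of mass, arXiv:2604.06645 (2026).

\bibitem{Morgan} J. Morgan, Global existence for semilinear parabolic systems, \textit{SIAM J. Math. Anal.} 20 (1989), 1128--1144.

\bibitem{MW} B. Muckenhoupt and R. L. Wheeden, Weighted norm inequalities for fractional integrals, \textit{Trans. Amer. Math. Soc.} 192 (1974), 261--274.

\bibitem{Pierre} M. Pierre, Global existence in reaction-diffusion systems with control of mass: a survey, \textit{Milan J. Math.} 78 (2010), 417--455.

\bibitem{PS} M. Pierre and D. Schmitt, Blowup in reaction-diffusion systems with dissipation of mass, \textit{SIAM J. Math. Anal.} 28 (1997), 259--269.

\bibitem{SZ} M. Salins and Y. Zhang, Nonexplosion for a large class of superlinear stochastic parabolic equations, in arbitrary spatial dimension, arXiv:2505.00954 (2025).

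\bibitem{Stein} E. M. Stein, \textit{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
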